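\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\kA}{\mathcal A}
\newcommand{\kB}{\mathcal B}
\newcommand{\kC}{\mathcal C}
\newcommand{\kE}{\mathcal E}
\newcommand{\kF}{\mathcal F}
\newcommand{\kN}{\mathcal N}
\newcommand{\kP}{\mathcal P}
\newcommand{\kR}{\mathcal R}
\newcommand{\kU}{\mathcal U}
\newcommand{\kV}{\mathcal V}
\newcommand{\nn}{\mathsf n}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\im}{\mathfrak{Im}}
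\DeclareMathOperator{\End}{\mathsf{End}}

\title[The magnetic bundle of the multilayer model]{The magnetic bundle of the multilayer quantum Hall model on a torus: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multilayer wave functions of Keski-Vakkuri and Wen on an elliptic curve $E$ form a hermitian holomorphic vector bundle on a power of $E$. Using Fourier--Mukai transforms, Burban and Klevtsov showed that this bundle is simple and semi-homogeneous, found its Chern classes, proved projective flatness results for its two natural metrics, and determined when its restriction to the diagonal is stable. We derive all these results from the transformation law of a single vector of theta functions. Simplicity, stability and the orthogonality of the wave functions all reduce to one question: which matrices commute with certain explicit diagonal and permutation matrices?
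\end{abstract}

\maketitle

\section{Introduction}

In the fractional quantum Hall effect, the Hall conductance of a planar electron system is locked to rational values. One explanation of this comes from placing the system on a torus. The ground states then form a vector bundle over the space of Aharonov--Bohm phases, and the averaged conductance is, up to sign, the slope of this bundle \cite{NTW}. Explicit states on a torus were written down by Haldane and Rezayi \cite{HR} for one layer and by Keski-Vakkuri and Wen \cite{KVW} for several layers. Burban and Klevtsov \cite{BK1} constructed the bundle of multilayer states rigorously and established its properties. The purpose of this note is to give a short proof of their results.

We begin with the setting. Fix $\tau\in\CC$ with $t=\im(\tau)>0$ and put $E=\CC/(\ZZ+\tau\ZZ)$. A \emph{Wen datum} $(K,\nn)$ consists of
\begin{itemize}
\item a symmetric positive definite $g\times g$ matrix $K$ with non-negative integer entries, whose diagonal entries all have the same parity;
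\item a vector $\nn=(n_1,\dots,n_g)\in\NN^g$ of particle numbers such that $K\nn=de$ for some $d\in\NN$, where $e=(1,\dots,1)$.
\end{itemize}
Let $\delta=\det(K)$ and $K^\sharp=\delta K^{-1}$, and let $\rho$ be the sum of the entries of $K^\sharp$. The matrix $K$ is called \emph{primary} if $\gcd(\delta,\rho)=1$. For each $\xi\in\CC^g$, the model has a space $\sV_{K,\nn,\xi}$ of wave functions. It is cut out by vanishing conditions inside the ground state space $\sW_{K,\nn,\xi}$ of non-interacting particles.

\smallskip
\noindent
We prove the following statements, which are the main results of \cite{BK1}.
\begin{itemize}
\item The functions $\Phi_c$ of Keski-Vakkuri and Wen are a basis of $\sV_{K,\nn,\xi}$. These spaces are the fibres of a holomorphic vector bundle $\kB$ of rank $\delta$ on $A=E^g$, the \emph{magnetic bundle}, whose isomorphism class does not depend on $\nn$; see Proposition \ref{P:Basis} and Theorem \ref{T:Bundle}.
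\item The bundle $\kB$ is simple and semi-homogeneous, and its Chern classes are
\[
c_1(\kB)=-\frac{i}{2t}\sum_{j,k=1}^gK^\sharp_{jk}\,d\xi_j\wedge d\bar\xi_k,
\qquad c(\kB)=\Bigl(1+\frac{c_1(\kB)}{\delta}\Bigr)^{\delta};
\]
see Theorem \ref{T:Bundle}.
\item The center-of-mass metric on $\kB$ is projectively flat for every $K$. If $K$ is primary, then the $\Phi_c$ are orthogonal and of equal norm in the many-body metric, which is therefore projectively flat as well; see Theorem \ref{T:Gram}.
\item The restriction $\kU$ of $\kB$ to the diagonal $E\subset A$ has rank $\delta$ and degree $-\rho$. It is stable exactly when $K$ is primary; see Theorem \ref{T:Restricted}.
\end{itemize}

In \cite{BK1}, the fibres are determined by means of Serre duality in the derived category, Kodaira vanishing, Riemann--Roch and base change. The properties of $\kB$ are then deduced from Mukai's results on the Fourier--Mukai transform and on semi-homogeneous bundles \cite{Mukai1,Mukai2}. The stability criterion rests on theorems of Atiyah \cite{Atiyah} and Oda \cite{Oda}, and orthogonality on a separate analysis of magnetic translations.

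The tools used here are Fourier series, Liouville's theorem and the Chern--Weil formula. We first show that the direct image sheaf $\kB$ has an automorphy factor of the form $J_\lambda(\xi)^{-1}M_\lambda^{-1}$. Here $J_\lambda$ is a scalar and $M_\lambda$ is a constant unitary matrix, which is the identity on a sublattice of finite index. Both endomorphisms of $\kB$ and normalized Gram matrices are then matrix functions satisfying
\begin{equation}\label{E:Conj}
Z(\xi+\lambda)=M_\lambda Z(\xi)M_\lambda^{-1}.
\end{equation}
Such a function commutes with $M_\lambda$ whenever $\lambda$ is one of its periods. Endomorphisms and the center-of-mass Gram matrix are constant, and the many-body Gram matrix is constant in the direction $e$. It remains to compute two commutants. This also explains why the same condition $\gcd(\delta,\rho)=1$ appears for orthogonality and for stability.

Several ingredients have appeared before. Separating off the center of mass goes back to \cite{HR,KVW}, and bundles built from these wave functions were studied by Varnhagen \cite{Varnhagen}. Automorphy factors of the above shape belong to the theory of Matsushima \cite{Matsushima} and Hano \cite{Hano}, and splitting a bundle by an isogeny is a standard device \cite{Oda,Mukai2}. The matrices $M_\lambda$ generate the classical representation of a finite Heisenberg group, which is also used in \cite{BK1}.

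Two recent works are closest to ours. In the sequel \cite{BK2}, Burban and Klevtsov compute norms and curvature by elementary means, while taking the construction of the bundle and its simplicity from \cite{BK1}. We borrow from \cite{BK2} the simultaneous shift of all particles in the norm integral. For one layer on a curve of arbitrary genus, Eum \cite{Eum} writes down the analogous automorphy factor and Gaussian metric, and compares the resulting bundle with the direct image. A different route to the Chern classes, valid in all genera, uses the Grothendieck--Riemann--Roch theorem \cite{KZ,AD}. Our contribution is a direct deduction of the whole list above, including simplicity and stability. No result of \cite{BK1,BK2} is assumed.

Section \ref{S:Theta} contains the transformation law and two lemmas, and Section \ref{S:Wave} determines the wave functions. The bundle $\kB$ and its metrics are treated in Section \ref{S:Bundle}, and the bundle $\kU$ in Section \ref{S:Restricted}.

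\smallskip
\noindent
\emph{List of notation}.
\begin{itemize}
\item $(\,,\,)$ is the standard \emph{bilinear} form on $\CC^g$, and $e_1,\dots,e_g$ is the standard basis. The standard basis of $\CC^n$, where $n=n_1+\dots+n_g$, is $\be_1,\dots,\be_n$.
\item $\Lambda=\ZZ^g+\tau\ZZ^g$, so that $A=\CC^g/\Lambda$. An element of $\Lambda$ is always written $\lambda=m+\tau l$ with $m,l\in\ZZ^g$. We put $X=E^n$. Integrals over $A$ and $X$ use the Haar measure of total mass one.
\item $\Pi=K^{-1}\ZZ^g/\ZZ^g$ is a group of order $\delta$, and $u=K^{-1}e$. Note that $(u,e)=\rho/\delta$.
\item $\varphi(z)=\exp(-\pi i\tau-2\pi iz)$, and $\vartheta$ is Jacobi's odd theta function. Its zeros are simple and form the lattice $\ZZ+\tau\ZZ$. It satisfies $\vartheta(z+1)=-\vartheta(z)$ and $\vartheta(z+\tau)=-\varphi(z)\vartheta(z)$; see \cite[Chapter I]{Mumford}.
\end{itemize}

\section{Multivariate theta functions and their transformation law}\label{S:Theta}

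In this section, $K$ may be any symmetric positive definite integer matrix. For $r\in K^{-1}\ZZ^g$, a coset $c\in\Pi$ and $v\in\CC^g$, put
\[
f_r(v)=\exp\bigl(\pi i\tau(r,Kr)+2\pi i(r,v)\bigr),
\qquad
\theta_c(v)=\sum_{r\in c}f_r(v).
\]
The series converges locally uniformly, and $\theta_c(v)$ is Riemann's theta function $\Theta[c,0](v\,|\,\tau K)$. Let $\theta(v)\in\CC^\Pi$ be the column with entries $\theta_c(v)$. For $\lambda=m+\tau l\in\Lambda$, define a function $J_\lambda$ and an operator $M_\lambda$ on $\CC^\Pi$ by
\begin{align*}
J_\lambda(v)&=\exp\bigl(-\pi i\tau(K^{-1}l,l)-2\pi i(K^{-1}l,v)\bigr),\\
(M_\lambda x)_c&=\exp\bigl(2\pi i(c,m)\bigr)\,x_{c+K^{-1}l}.
\end{align*}
The matrix $M_\lambda$ is unitary. It is the identity for $\lambda\in K\Lambda$, and in particular for $\lambda\in\delta\Lambda$. Comparing exponents gives
\begin{equation}\label{E:Term}
f_r(v+\lambda)=J_\lambda(v)\exp\bigl(2\pi i(r,m)\bigr)f_{r+K^{-1}l}(v).
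\end{equation}
Summing over $r\in c$, we obtain the transformation law
\begin{equation}\label{E:Law}
\theta(v+\lambda)=J_\lambda(v)\,M_\lambda\,\theta(v).
\end{equation}
We shall also use the real quadratic form $Q(v)=\frac{2\pi}{t}\bigl(\im v,K^{-1}\im v\bigr)$. Since $\im\lambda=tl$, it satisfies
\begin{equation}\label{E:Modulus}
|J_\lambda(v)|^2=\exp\bigl(Q(v+\lambda)-Q(v)\bigr).
\end{equation}

For $\xi\in\CC^g$, let $\sW_{K,\xi}$ be the space of entire $\ZZ^g$-periodic functions $H$ on $\CC^g$ such that
\begin{equation}\label{E:CM}
H(w+\tau e_k)=\exp\bigl(-\pi i\tau K_{kk}-2\pi i(Kw+\xi)_k\bigr)H(w)
\quad\text{for } 1\le k\le g.
\end{equation}

\begin{lemma}\label{L:Fourier}
The functions $\theta_c(Kw+\xi)$, $c\in\Pi$, are a basis of $\sW_{K,\xi}$. If $\xi$ and $H\in\sW_{K,\xi}$ depend holomorphically on parameters, then so do the coordinates of $H$ in this basis.
\end{lemma}

\begin{proof}
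As a function of $w$, $f_r(Kw+\xi)$ is a non-zero multiple of $\exp(2\pi i(Kr,w))$, and $Kr$ runs through $\ZZ^g$. So an entire $\ZZ^g$-periodic function has a unique Fourier expansion
\[
H(w)=\sum_{r\in K^{-1}\ZZ^g}\alpha_rf_r(Kw+\xi),
\qquad
\alpha_r=\int_{[0,1]^g}\frac{H(w)}{f_r(Kw+\xi)}\,dw .
\]
By \eqref{E:Term} with $\lambda=\tau Ke_k$, the substitution $w\mapsto w+\tau e_k$ replaces $f_r$ by $f_{r+e_k}$ times the exponential factor in \eqref{E:CM}. Thus \eqref{E:CM} says that $\alpha_r$ depends only on the class of $r$ in $\Pi$. This proves the first claim, and the integral formula proves the second.
\end{proof}

\begin{lemma}\label{L:Commutant}
Put $S=M_e$ and $T=M_{\tau e}$.
\begin{enumerate}
\item A matrix commuting with all $M_\lambda$ is scalar.
\item If $K$ is primary, then a matrix commuting with $S$ and $T$ is scalar.
\item If $K$ is not primary, then some idempotent other than $0$ and $I$ commutes with $S$ and $T$.
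\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrices $M_m$, $m\in\ZZ^g$, are diagonal, and their entries $\exp(2\pi i(c,m))$ separate the points $c\in\Pi$. A matrix commuting with them is therefore diagonal. The matrices $M_{\tau l}$ permute the coordinates transitively, so it is scalar.

(2) The number $\eta=\exp(2\pi i\rho/\delta)$ has order $\delta'=\delta/\gcd(\delta,\rho)$, and the diagonal entry of $S$ at $c=ju$ is $\eta^j$. If $\delta'=\delta$, then the classes $ju$ with $0\le j<\delta$ are distinct and exhaust $\Pi$. So $S$ has distinct diagonal entries and $T$ permutes the coordinates cyclically. We conclude as in (1).

(3) Now $\delta'<\delta$. If $u$ does not generate $\Pi$, take the projection onto the coordinates indexed by the subgroup $\langle u\rangle$. If $u$ generates $\Pi$, then $T^{\delta'}$ is a permutation matrix different from $I$. It commutes with $S$ because $TS=\eta ST$. Take the orthogonal projection onto one of its eigenspaces.
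\end{proof}

\section{Wave functions of the multilayer model}\label{S:Wave}

Fix a Wen datum $(K,\nn)$. Number the particles $p=1,\dots,n$ layer by layer, let $k(p)$ be the layer of the particle $p$, and put $\kappa_{pq}=K_{k(p)k(q)}$. For $z\in\CC^n$, define $w=w(z)\in\CC^g$ by $w_k=\sum_{k(p)=k}z_p$. Then
\begin{equation}\label{E:Sums}
\sum_{q=1}^n\kappa_{pq}=d,
\qquad
\sum_{q=1}^n\kappa_{pq}z_q=(Kw)_{k(p)} .
\end{equation}
Put $\epsilon=(-1)^{d-K_{kk}}$, a sign which does not depend on $k$, and
\[
D(z)=\prod_{p<q}\vartheta(z_p-z_q)^{\kappa_{pq}} .
\]

\begin{definition}
For $\xi\in\CC^g$, let $\sW_{K,\nn,\xi}$ be the space of entire functions $\Phi$ on $\CC^n$ such that, for all $p$,
\[
\Phi(z+\be_p)=\epsilon\,\Phi(z),\qquad
\Phi(z+\tau\be_p)=\epsilon\exp(-2\pi i\xi_{k(p)})\,\varphi(z_p)^d\,\Phi(z).
\]
Let $\sV_{K,\nn,\xi}$ be the subspace of those $\Phi$ for which $\Phi/D$ is entire. Equivalently, $\Phi$ vanishes to order at least $\kappa_{pq}$ along each diagonal $z_p=z_q$ of $X$.
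\end{definition}

These are the spaces of \cite[Section 5]{BK1}, written as spaces of functions. The parity condition imposed there is to be read as the parity of $K_{kk}+d$, as \eqref{E:D} below shows.

\begin{proposition}\label{P:Basis}
The map $H\mapsto H(w)D(z)$ is an isomorphism from $\sW_{K,\xi}$ onto $\sV_{K,\nn,\xi}$. Hence $\sV_{K,\nn,\xi}$ has the basis
\[
\Phi_c(\xi,z)=\theta_c(Kw+\xi)\,D(z),\qquad c\in\Pi .
\]
\end{proposition}

\begin{proof}
Let $k=k(p)$. Since $\vartheta$ is odd, the part of $D$ involving $z_p$ is $\pm\prod_{q\ne p}\vartheta(z_p-z_q)^{\kappa_{pq}}$. The quasi-periodicity of $\vartheta$ and \eqref{E:Sums} give
\begin{equation}\label{E:D}
\begin{aligned}
D(z+\be_p)&=\epsilon\,D(z),\\
D(z+\tau\be_p)&=\epsilon\,\varphi(z_p)^d\exp\bigl(\pi i\tau K_{kk}+2\pi i(Kw)_k\bigr)D(z).
\end{aligned}
\end{equation}
So for an entire function $F$ on $\CC^n$, the product $FD$ lies in $\sV_{K,\nn,\xi}$ if and only if $F$ is $\ZZ^n$-periodic and
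\begin{equation}\label{E:F}
F(z+\tau\be_p)=\exp\bigl(-\pi i\tau K_{kk}-2\pi i(Kw+\xi)_k\bigr)F(z)
\end{equation}
for all $p$, with $k=k(p)$. The right-hand side depends on $p$ only through its layer. Hence, for $p$ and $q$ in the same layer, the entire function $\zeta\mapsto F\bigl(z+\zeta(\be_p-\be_q)\bigr)$ has the periods $1$ and $\tau$, and is constant. It follows that $F(z)=H(w)$ with $H$ entire. For functions of this form, \eqref{E:F} is the same as \eqref{E:CM}. The basis is provided by Lemma \ref{L:Fourier}.
\end{proof}

\begin{remark}\label{R:Ambient}
Lemma \ref{L:Fourier} also applies to the ambient space, with the $n\times n$ matrix $dI_n$ in place of $K$. If $\epsilon=1$, then $\sW_{K,\nn,\xi}=\sW_{dI_n,\xi'}$ with $\xi'_p=\xi_{k(p)}$. If $\epsilon=-1$, then multiplication by $\exp(\pi i\sum_pz_p)$ identifies $\sW_{K,\nn,\xi}$ with $\sW_{dI_n,\xi'}$, where $\xi'_p=\xi_{k(p)}-\frac{1+\tau}{2}$.
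\end{remark}

\section{The magnetic vector bundle}\label{S:Bundle}

\subsection{Holomorphic structure}
For an open set $U\subset A$, let $\widetilde U\subset\CC^g$ be its preimage. Let $\kA(U)$ consist of the holomorphic functions $\Psi$ on $\widetilde U\times\CC^n$ such that $\Psi(\xi,\cdot)\in\sW_{K,\nn,\xi}$ for all $\xi$, and
\begin{equation}\label{E:Poincare}
\Psi(\xi+\lambda,z)=\exp\bigl(-2\pi i(l,w)\bigr)\Psi(\xi,z)
\quad\text{for all }\lambda=m+\tau l\in\Lambda.
\end{equation}
Let $\kB(U)\subset\kA(U)$ consist of those $\Psi$ for which $\Psi/D$ is holomorphic. Finally, let $\kC(U)$ consist of the holomorphic functions $H(\xi,w)$ on $\widetilde U\times\CC^g$ which satisfy $H(\xi,\cdot)\in\sW_{K,\xi}$ and the same rule \eqref{E:Poincare}.

These are the sheaves of \cite[Sections 6 and 7]{BK1}. Indeed, the Poincar\'e bundle on $E\times E$ has trivial automorphy factors for the shifts by $1$. Its factor for $\xi\mapsto\xi+\tau$ is $\exp(-2\pi iz)$, and its factor for $z\mapsto z+\tau$ is $\exp(-2\pi i\xi)$. Taking one such bundle for each particle gives \eqref{E:Poincare}. Thus $\kA$ and $\kB$ are the direct images on $A$ of the line bundles on $A\times X$ denoted there by $\kE$ and $\kF$. Likewise, $\kC$ is the direct image of $\kP\otimes\kR$, where $\kP$ is the Poincar\'e bundle on $A\times A$ and $\kR$ is the line bundle on the second factor given by \eqref{E:CM} with $\xi=0$.

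We shall use the following standard fact \cite[Chapters I and II]{Kobayashi}. Suppose a holomorphic frame of a hermitian bundle has Gram matrix $\exp(\psi)\,G$, where $\psi$ is a real function and $G$ is a constant matrix. Then the Bott--Chern connection has connection form $\partial\psi\cdot I$ and curvature
\begin{equation}\label{E:Curv}
R=-\partial\bar\partial\psi\cdot I .
\end{equation}
In particular it is projectively flat, meaning that $R$ is a scalar form times the identity. For any hermitian holomorphic bundle, the total Chern class is represented by $\det\bigl(I+\frac{i}{2\pi}R\bigr)$.

\begin{theorem}\label{T:Bundle}
For any Wen datum, the following statements hold.
\begin{enumerate}
\item The sheaves $\kA$ and $\kB$ are locally free, and evaluation at $\xi$ identifies their fibres over $[\xi]$ with $\sW_{K,\nn,\xi}$ and $\sV_{K,\nn,\xi}$. The sheaf $\kB$ is a subbundle of $\kA$ of rank $\delta$, with local holomorphic frame $(\Phi_c)_{c\in\Pi}$. Moreover $\kB\cong\kC$, so the isomorphism class of $\kB$ does not depend on $\nn$.
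\item The sections of $\kB$ over $U$ correspond to the holomorphic row vectors $s=(s_c)_{c\in\Pi}$ on $\widetilde U$ such that
\begin{equation}\label{E:Auto}
s(\xi+\lambda)=J_\lambda(\xi)^{-1}\,s(\xi)\,M_\lambda^{-1}
\quad\text{for all }\lambda\in\Lambda.
\end{equation}
\item We have $\End(\kB)=\CC$. Also, $\kB$ is semi-homogeneous: each translate of $\kB$ is isomorphic to a twist of $\kB$ by a line bundle.
\item We have $c(\kB)=(1+\omega)^\delta$, and in particular $c_1(\kB)=\delta\omega$, where
\[
\omega=-\frac{i}{2t}\sum_{j,k=1}^g(K^{-1})_{jk}\,d\xi_j\wedge d\bar\xi_k .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $U$ be small enough to lift isomorphically to an open set $U'\subset\CC^g$. Then \eqref{E:Poincare} merely extends a function from $U'$ to $\widetilde U$. By Lemma \ref{L:Fourier}, $\kC(U)$ is the free module over the holomorphic functions on $U'$ with basis $\theta_c(Kw+\xi)$, and these generators specialize to a basis of $\sW_{K,\xi}$ at every $\xi\in U'$. By Remark \ref{R:Ambient}, the same argument shows that $\kA$ is locally free with fibres $\sW_{K,\nn,\xi}$. By Proposition \ref{P:Basis}, the map $H\mapsto H(\xi,w)D(z)$ is an isomorphism $\kC\to\kB$, which gives the frame and the fibres of $\kB$. On fibres, $\kB\to\kA$ is the inclusion $\sV_{K,\nn,\xi}\subset\sW_{K,\nn,\xi}$, so $\kB$ is a subbundle.

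(2) Write $\Psi=s(\xi)\,\theta(Kw+\xi)\,D(z)$. We have
\[
J_\lambda(Kw+\xi)=\exp\bigl(-2\pi i(l,w)\bigr)J_\lambda(\xi).
\]
By \eqref{E:Law} and the linear independence of the $\theta_c$, condition \eqref{E:Poincare} is therefore equivalent to $J_\lambda(\xi)\,s(\xi+\lambda)M_\lambda=s(\xi)$.

(3) By \eqref{E:Auto}, an endomorphism of $\kB$ has the form $s\mapsto sZ$, where $Z$ is an entire matrix function satisfying \eqref{E:Conj}. Since $M_\lambda=I$ on $\delta\Lambda$, the function $Z$ is $\delta\Lambda$-periodic, hence constant. It then commutes with all $M_\lambda$, and is scalar by Lemma \ref{L:Commutant}(1).

Translation by $v\in\CC^g$ replaces $J_\lambda(\xi)^{-1}$ in \eqref{E:Auto} by $\chi(\lambda)J_\lambda(\xi)^{-1}$, where $\chi(\lambda)=\exp\bigl(2\pi i(K^{-1}l,v)\bigr)$. This is a homomorphism $\Lambda\to\CC^\ast$, so the translate is $\kB$ tensored with the line bundle defined by $\chi$.

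(4) By \eqref{E:Modulus}, \eqref{E:Auto} and the unitarity of $M_\lambda$, the expression $\exp(Q(\xi))\,s(\xi)s(\xi)^\ast$ is $\Lambda$-invariant. It thus defines a hermitian metric on $\kB$, with Gram matrix $\exp(Q)\,I$. We have
\[
\partial\bar\partial Q=\frac{\pi}{t}\sum_{j,k=1}^g(K^{-1})_{jk}\,d\xi_j\wedge d\bar\xi_k,
\]
so \eqref{E:Curv} gives $\frac{i}{2\pi}R=\omega I$.
\end{proof}

\begin{remark}
In \cite{BK1}, $\kC$ is introduced as the Fourier--Mukai transform of $\kR$, that is, as a \emph{derived} direct image. The two descriptions agree. The twists of $\kR$ by line bundles of degree zero are positive, with metrics $\exp(-Q(Kw+\xi))$. By Kodaira's theorem, a positive line bundle on a complex torus has no higher cohomology, so the higher direct images of $\kP\otimes\kR$ vanish. This remark is not used elsewhere.
\end{remark}

\subsection{Hermitian metrics}
Put $a=\im(\xi)/t$, $y_p=\im(z_p)/t$ and $Y=\im(w)/t$. The \emph{center-of-mass} scalar product on $\sW_{K,\xi}$ and the \emph{many-body} scalar product on $\sW_{K,\nn,\xi}$ are
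\begin{align*}
\langle H,H'\rangle_0&=\int_AH\overline{H'}\,h_0,
&h_0&=\exp\bigl(-2\pi t(Y,KY+2a)\bigr),\\
\langle\Phi,\Phi'\rangle&=\int_X\Phi\overline{\Phi'}\,h,
&h&=\exp\Bigl(-2\pi t\Bigl(d\sum_py_p^2+2(Y,a)\Bigr)\Bigr).
\end{align*}
Multiplication by the factor in \eqref{E:Poincare} is an isometry from the space at $\xi$ to the space at $\xi+\lambda$ in both cases, since its squared modulus is $\exp(4\pi t(l,Y))$. We thus obtain hermitian metrics on $\kC$ and on $\kA$, and hence two metrics on $\kB$. Let $C_0(\xi)$ and $C(\xi)$ be the corresponding Gram matrices of the frame $(\Phi_c)$.

\begin{theorem}\label{T:Gram}
The following statements hold.
\begin{enumerate}
\item For every $K$, we have $C_0(\xi)=\gamma_0\exp(Q(\xi))\,I$ with a constant $\gamma_0>0$.
\item If $K$ is primary, then $C(\xi)=\gamma(\xi)\exp(Q(\xi))\,I$ with a smooth function $\gamma>0$.
\end{enumerate}
In both cases the Bott--Chern connection is projectively flat.
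\end{theorem}

\begin{proof}
By \eqref{E:Law} and \eqref{E:Modulus}, the matrix function $P(v)=\exp(-Q(v))\,\theta(v)\theta(v)^\ast$ satisfies \eqref{E:Conj}. In particular, $P(Kw+\xi)$ is $\Lambda$-periodic in $w$. Completing the square gives $h_0=\exp\bigl(Q(\xi)-Q(Kw+\xi)\bigr)$. Next, the first identity in \eqref{E:Sums} gives
\[
d\sum_py_p^2=(Y,KY)+\sum_{p<q}\kappa_{pq}(y_p-y_q)^2 .
\]
Hence $|D|^2h=h_0\,\nu$, where
\[
\nu(z)=\prod_{p<q}\Bigl(|\vartheta(z_p-z_q)|^2\exp\bigl(-2\pi t(y_p-y_q)^2\bigr)\Bigr)^{\kappa_{pq}} .
\]
By the quasi-periodicity of $\vartheta$, this is a function on $X$. We obtain $C_0=\exp(Q)\,G_0$ and $C=\exp(Q)\,G$, where
\[
G_0(\xi)=\int_AP(Kw+\xi),\qquad G(\xi)=\int_XP(Kw+\xi)\,\nu(z).
\]
Both $G_0$ and $G$ are smooth and positive definite, and both inherit \eqref{E:Conj} from $P$.

(1) The substitution $w\mapsto w-K^{-1}\xi$ shows that $G_0$ is constant. By \eqref{E:Conj} it commutes with all $M_\lambda$, so it is scalar by Lemma \ref{L:Commutant}(1).

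(2) Add $\zeta/d$ to every $z_p$, where $\zeta\in\CC$. This preserves $\nu$, and it adds $(\zeta/d)K\nn=\zeta e$ to $Kw$. Therefore
\begin{equation}\label{E:Shift}
G(\xi+\zeta e)=G(\xi)\quad\text{for all }\zeta\in\CC .
\end{equation}
Taking $\zeta=1$ and $\zeta=\tau$, we see from \eqref{E:Conj} that $G(\xi)$ commutes with $S$ and $T$. It is scalar by Lemma \ref{L:Commutant}(2).

The last assertion follows from \eqref{E:Curv}.
\end{proof}

\section{The restricted magnetic vector bundle}\label{S:Restricted}

Let $\kU$ be the pull-back of $\kB$ under the diagonal embedding $E\to A$, $[\zeta]\mapsto[\zeta e]$. Its sections are given by \eqref{E:Auto} with $\xi=\zeta e$ and $\lambda\in(\ZZ+\tau\ZZ)e$. Recall that a bundle on a curve is \emph{stable} if each non-zero proper subbundle has strictly smaller slope, the slope being the degree divided by the rank.

\begin{theorem}\label{T:Restricted}
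The bundle $\kU$ has rank $\delta$ and degree $-\rho$. It is stable if and only if $K$ is primary.
\end{theorem}

\begin{proof}
By Theorem \ref{T:Bundle}(4), we have $c_1(\kU)=-\rho\cdot\frac{i}{2t}\,d\zeta\wedge d\bar\zeta$. Its integral over $E$ is $-\rho$.

Suppose that $K$ is not primary. The idempotent of Lemma \ref{L:Commutant}(3) commutes with the automorphy factors of $\kU$ for $\lambda=e$ and $\lambda=\tau e$, so it splits $\kU$ into two non-zero summands. One of them has slope at least that of $\kU$. Hence $\kU$ is not stable.

Suppose that $K$ is primary, and consider the covering $f\colon\CC/\delta(\ZZ+\tau\ZZ)\to E$. Since $M_\lambda=I$ on $\delta\Lambda$, the automorphy factor of $f^\ast\kU$ is scalar. Thus $f^\ast\kU\cong\kN^{\oplus\delta}$ for a line bundle $\kN$. Let $\kV\subset\kU$ be a subbundle of rank $r$ with $0<r<\delta$. Taking $r$-th exterior powers embeds $\det(f^\ast\kV)$ in a direct sum of copies of $\kN^{\otimes r}$. Some component of this embedding is non-zero, so
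\[
\deg(f^\ast\kV)\le r\deg(\kN)=\frac r\delta\deg(f^\ast\kU).
\]
Dividing by $r\deg(f)$ gives $\deg(\kV)/r\le-\rho/\delta$. Equality would force $\delta$ to divide $r\rho$, which is impossible because $\gcd(\delta,\rho)=1$ and $0<r<\delta$.
\end{proof}

\begin{remark}
The identity \eqref{E:Shift} holds for every Wen datum, and gives $C(\zeta e)=\exp(Q(\zeta e))\,G(0)$. By \eqref{E:Curv}, the many-body metric on $\kU$ therefore has constant curvature,
\[
\frac{i}{2\pi}R=-\frac{\rho}{\delta}\cdot\frac{i}{2t}\,d\zeta\wedge d\bar\zeta\cdot I,
\]
whether or not $K$ is primary. Compare the curvature computation in \cite{BK2}.
\end{remark}

\begin{example}
Let $K$ have diagonal entries $p+1$ and off-diagonal entries $p$. Then $Ke=(pg+1)e$, and $K$ is the identity on the orthogonal complement of $e$. Hence $\delta=pg+1$ and $\rho=g$. So $K$ is primary, and $\kU$ is stable of slope $-g/(pg+1)$. Up to sign, these slopes are the Jain fractions.
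\end{example}

\begin{thebibliography}{99}

\bibitem{AD} M.~Abad Aldonza and F.~Dupont, \emph{Chern classes of the multilayer fractional quantum Hall bundle on Riemann surfaces}, arXiv:2509.17515.

\bibitem{Atiyah} M.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{BK1} I.~Burban and S.~Klevtsov, \emph{Algebraic geometry of the multilayer model of the fractional quantum Hall effect on a torus}, Comm. Math. Phys. \textbf{406} (2025), article 97; arXiv:2309.04866.

\bibitem{BK2} I.~Burban and S.~Klevtsov, \emph{Norms of wave functions for FQHE models on a torus}, Contemp. Math. \textbf{829}, Amer. Math. Soc., 2025; arXiv:2404.01108.

\bibitem{Eum} K.~Eum, \emph{Moore--Read construction and explicit monodromies of Laughlin states on Riemann surfaces}, arXiv:2608.19619.

\bibitem{HR} F.~D.~M.~Haldane and E.~H.~Rezayi, \emph{Periodic Laughlin--Jastrow wave functions for the fractional quantized Hall effect}, Phys. Rev. B \textbf{31} (1985), 2529--2531.

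\bibitem{Hano} J.~Hano, \emph{A geometrical characterization of a class of holomorphic vector bundles over a complex torus}, Nagoya Math. J. \textbf{61} (1976), 197--202.

\bibitem{KVW} E.~Keski-Vakkuri and X.-G.~Wen, \emph{The ground state structure and modular transformations of fractional quantum Hall states on a torus}, Internat. J. Modern Phys. B \textbf{7} (1993), 4227--4259.

\bibitem{KZ} S.~Klevtsov and D.~Zvonkine, \emph{The Chern character of the Laughlin vector bundle in the fractional quantum Hall effect}, arXiv:2506.20363.

\bibitem{Kobayashi} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{Matsushima} Y.~Matsushima, \emph{Heisenberg groups and holomorphic vector bundles over a complex torus}, Nagoya Math. J. \textbf{61} (1976), 161--195.

\bibitem{Mukai1} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

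\bibitem{Mukai2} S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

\bibitem{Mumford} D.~Mumford, \emph{Tata lectures on theta I}, Birkh\"auser, 1983.

\bibitem{NTW} Q.~Niu, D.~J.~Thouless and Y.-S.~Wu, \emph{Quantized Hall conductance as a topological invariant}, Phys. Rev. B \textbf{31} (1985), 3372--3377.

\bibitem{Oda} T.~Oda, \emph{Vector bundles on an elliptic curve}, Nagoya Math. J. \textbf{43} (1971), 41--72.

\bibitem{Varnhagen} R.~Varnhagen, \emph{Topology and fractional quantum Hall effect}, Nuclear Phys. B \textbf{443} (1995), 501--515.

\end{thebibliography}

\end{document}
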